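\documentclass[aps,a4paper,amsmath,amssymb]{revtex4}
\usepackage{bm}

\begin{document}

\title{Background Torsion as Cosmological Constant or Dark Energy in Einstein--Cartan Gravity: \\ Classification and Removal of the Torsion Constraint}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Ivanov and Wellenzohn (Astrophys. J. {\bf 829}, 47 (2016)) have argued that background torsion in the Einstein--Cartan gravity acts as a cosmological constant $\Lambda_C$, its components being tied to $\Lambda_C$ by a constraint at every point. We keep their action and calculate the torsion energy--momentum tensor for backgrounds with spacetime or local Lorentz indices and any density weight $w$. This tensor is a non--zero multiple of the metric for an arbitrary vierbein if and only if all indices are Lorentz ones, $w \neq 1/2$ and one quadratic invariant does not vanish. For $w \neq 0$ the constraint disappears: the background consists of 24 free functions, and the theory is the Einstein gravity with $\Lambda_C$ as an integration constant. For genuine tensors we prove that no background with three spacetime indices gives a cosmological constant for a generic geometry, in any coordinates. In contrast, one explicit constant tensor with a single Lorentz index gives, locally, any $\Lambda_C > 0$ for every analytic geometry. Finally, in a given spacetime torsion without an axial--vector part can reproduce any energy--momentum tensor, and hence dark energy with any equation of state.
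\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

In the Einstein--Cartan gravity the affine connection has an antisymmetric part, the torsion ${{\cal T}^{\alpha}}_{\mu\nu}$ \cite{Kibble1961,Hehl1976}. Its 24 components form a vector ${\cal E}_{\mu}$, an axial vector ${\cal B}_{\mu}$ and a tensor ${\cal M}_{\sigma\mu\nu}$. Laboratory searches treat them as a background, and minimally coupled Dirac fermions feel only ${\cal B}_{\mu}$ \cite{Shapiro2002,Kostelecky2008}. Ivanov and Wellenzohn \cite{Ivanov2016} have applied the background description to gravity itself. Torsion enters the Einstein--Hilbert action through a quadratic form ${\cal C}$. They required the corresponding energy--momentum tensor to be conserved for an arbitrary metric and obtained $T^{(\rm tors)}_{\mu\nu} = \Lambda_C M^2_{\rm Pl}\,g_{\mu\nu}$, together with the constraint ${\cal C} = -2\Lambda_C$.

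This result has two limitations. First, the constraint has to be imposed on the background at every point, so that $\Lambda_C$ is an input. A background violating it is a prescribed non--constant cosmological term, which is the standard example of the conflict between fixed backgrounds and the Bianchi identity \cite{Kostelecky2004,Bluhm2015,Kostelecky2021}. Second, $T^{(\rm tors)}_{\mu\nu}$ was not calculated. Kosteleck\'y and Li \cite{Kostelecky2021} (see also \cite{Bluhm2024,Bluhm2026}) have since stressed that backgrounds with upper, lower and local Lorentz indices define different theories. Thus, one has to ask for which of them the result holds. Other routes from torsion to dark energy use fermion condensates \cite{Poplawski2011} or kinetic terms for torsion \cite{Benisty2022}, whereas the adiabatic isotropic torsion mode has recently been excluded as a source of late--time acceleration \cite{Izaurieta2026}.

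In this paper we remove both limitations without adding any term to the action. In section \ref{sec:action} we calculate $T^{(\rm tors)}_{\mu\nu}$. In section \ref{sec:vierbein} we find all backgrounds for which it is proportional to the metric for an arbitrary vierbein. They are labelled by a density weight $w$, and the result of \cite{Ivanov2016} is the case $w = 0$. For $w \neq 0$ the background needs no constraint, and $\Lambda_C$ is an integration constant by the mechanism known from unimodular gravity \cite{Anderson1971,Buchmuller1988,Henneaux1989,Alvarez2006}. In section \ref{sec:geometry} we allow the coordinates to be adapted to the geometry. We show that i) a tensor with three spacetime indices still fails for a generic geometry and ii) a constant tensor with one Lorentz index succeeds locally for every analytic geometry. In section \ref{sec:dark} we show that in a given spacetime torsion can produce an arbitrary energy--momentum tensor. In section \ref{sec:conclusion} we compare these results with earlier work and state what remains open. Appendices A and B contain the algebraic parts of sections \ref{sec:geometry} and \ref{sec:dark}.

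\section{Einstein--Hilbert action with background torsion and torsion energy--momentum tensor}
\label{sec:action}

We use the conventions of \cite{Ivanov2016}. Greek indices are spacetime ones, Latin indices are local Lorentz ones, $\eta_{ab} = {\rm diag}(1,-1,-1,-1)$ and $e = \det\{{e_{\mu}}^a\} = \sqrt{-g}$. The contorsion is ${\cal K}_{\sigma\mu\nu} = \frac{1}{2}({\cal T}_{\sigma\mu\nu} + {\cal T}_{\mu\sigma\nu} + {\cal T}_{\nu\sigma\mu}) = -{\cal K}_{\nu\mu\sigma}$. Up to a total derivative, the action in both the metric and the Poincar\'e gauge formulation is \cite{Hehl1976,Ivanov2016}
\begin{equation}\label{eq:action}
S = \frac{1}{2}\,M^2_{\rm Pl}\int d^4x\,e\,(R + {\cal C}) + S_m,\qquad
{\cal C} = {\cal K}_{abc}{\cal K}^{bca} - {{\cal K}^{a}}_{ac}\,{{\cal K}^{cb}}_{b},
\end{equation}
where $R$ is the Riemannian scalar curvature. The matter action $S_m$ is generally covariant, locally Lorentz invariant and independent of torsion. It may contain the chameleon field and the cold dark matter of \cite{Ivanov2016}. Its energy--momentum tensor $T^{(m)}_{\mu\nu}$ is conserved when the matter equations hold.

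Let $Y_{abc} = -Y_{acb}$ stand for either ${\cal T}_{abc}$ or ${\cal K}_{bac}$. In both cases ${Y^a}_{ac} = {\cal E}_c$, and
\begin{eqnarray}
{\cal C} &=& -\frac{1}{4}\,{\cal T}_{abc}{\cal T}^{abc} - \frac{1}{2}\,{\cal T}_{abc}{\cal T}^{bac} + {\cal E}_c{\cal E}^c = -{\cal K}_{bac}{\cal K}^{abc} + {\cal E}_c{\cal E}^c \label{eq:C1}\\
&=& -\frac{1}{2}\,Y_{abc}Y^{abc} + {\cal E}_c{\cal E}^c + \gamma\,Y_{[abc]}Y^{[abc]}. \label{eq:C2}
\end{eqnarray}
Here $\gamma = 3/4$ for torsion and $\gamma = 3/2$ for contorsion, as follows from $3Y_{[abc]}Y^{[abc]} = Y_{abc}Y^{abc} - 2Y_{abc}Y^{bac}$. If the axial--vector part vanishes, then ${\cal K}_{bac} = {\cal T}_{abc}$.

To vary the action one has to name the field $\tau(x)$ which is held fixed. We say that the background has type $(p,q,w)$ if $Y_{abc}$ is obtained from $\tau$ by converting its spacetime indices with the vierbein and multiplying by $e^{-w}$. We set $p = 1,0,-1$ if the first index of $\tau$ is a lower spacetime, a Lorentz or an upper spacetime index, respectively. The number $q = 1,0,-1$ describes the antisymmetric pair in the same way, and $w$ is a real density weight. For example, ${{\cal T}^{\alpha}}_{\mu\nu}$, ${\cal T}_{\sigma\mu\nu}$ and the contorsion one--form ${{\cal K}_{\mu}}^{ab}$ have types $(-1,1,0)$, $(1,1,0)$ and $(1,0,0)$. Below, a background always means a smooth field of one of these types.

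For $\delta {e_{\mu}}^a = {X^a}_b\,{e_{\mu}}^b$ with symmetric $X_{ab}$ we have $\delta g_{\mu\nu} = 2X_{\mu\nu}$ and
\begin{equation}\label{eq:dY}
\delta Y_{abc} = -p\,{X_a}^d\,Y_{dbc} - q\,({X_b}^d\,Y_{adc} + {X_c}^d\,Y_{abd}) - w\,{X_d}^d\,Y_{abc}.
\end{equation}
We define the symmetric tensor $N_{ab}$ by $\delta{\cal C} = 2X^{ab}(N_{ab} - w\,{\cal C}\,\eta_{ab})$. The Einstein equations are then
\begin{equation}\label{eq:Einstein}
G_{ab} = -\frac{1}{M^2_{\rm Pl}}\Big(T^{(m)}_{ab} + T^{(\rm tors)}_{ab}\Big),\qquad
T^{(\rm tors)}_{ab} = -M^2_{\rm Pl}\Big[N_{ab} + \Big(\frac{1}{2} - w\Big)\,{\cal C}\,\eta_{ab}\Big].
\end{equation}
Antisymmetric $X_{ab}$ give six more equations. They are identities if the indices of $\tau$ are all spacetime ones or all Lorentz ones, since ${\cal C}$ then depends only on the metric.

For torsion without an axial--vector part the last term of Eq.(\ref{eq:C2}) has zero first variation, and Eq.(\ref{eq:dY}) gives
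\begin{equation}\label{eq:N}
N_{ab} = \frac{p}{2}\,{\cal T}_{acd}\,{{\cal T}_b}^{cd} + q\,{\cal T}_{cda}\,{{\cal T}^{cd}}_b - (p+q)\,{\cal T}_{(ab)c}\,{\cal E}^c - q\,{\cal E}_a{\cal E}_b .
\end{equation}
For any torsion the choice $X_{ab} = \eta_{ab}$ gives ${N^a}_a = -(p+2q)\,{\cal C}$. Hence, $T^{(\rm tors)}_{ab} = \Lambda_C M^2_{\rm Pl}\,\eta_{ab}$ holds if and only if $N_{ab} \propto \eta_{ab}$, and then
\begin{equation}\label{eq:trace}
\Lambda_C = \frac{1}{4}\,(p + 2q + 4w - 2)\,{\cal C}.
\end{equation}
For ${{\cal T}^{\alpha}}_{\mu\nu}$ and ${\cal T}_{\sigma\mu\nu}$ this reads ${\cal C} = -4\Lambda_C$ and ${\cal C} = 4\Lambda_C$. So the relation ${\cal C} = -2\Lambda_C$ of \cite{Ivanov2016} does not apply to either of these tensors.

\section{Torsion as cosmological constant for an arbitrary vierbein}
\label{sec:vierbein}

\subsection{Classification of torsion backgrounds}

Let $N_{ab} \propto \eta_{ab}$ at a point $x$ for all vierbeins in some open set. The quantity $\hat{\cal C} = e^{2w}{\cal C}$ is a rational function of the sixteen entries of the vierbein, homogeneous of degree $-2(p+2q)$. By assumption it is annihilated by the generators of the transformations with traceless symmetric $X_{ab}$. It is then annihilated by their commutators, which span the antisymmetric $X_{ab}$. Thus, $\hat{\cal C}$ is locally $SL(4,\mathbb{R})$--invariant, and by homogeneity
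\begin{equation}\label{eq:power}
\hat{\cal C} = {\cal C}_0\,e^{-(p+2q)/2},
\end{equation}
where ${\cal C}_0$ does not depend on the vierbein. There are three cases.

i) For $p = \pm 1$ the number $p+2q$ is odd. The determinant is an irreducible polynomial, so that an odd power of it is not the square of a rational function. Squaring Eq.(\ref{eq:power}) we get ${\cal C}_0 = 0$.

ii) For $p = 0$ and $q = \pm 1$, $\hat{\cal C}$ is a quartic polynomial in the entries of a matrix $f$, which is the vierbein for $q = -1$ and its inverse for $q = 1$. Eq.(\ref{eq:power}) reads $\hat{\cal C} = {\cal C}_0\det f$. In every term of Eq.(\ref{eq:C1}) the last index of one factor $Y$ is contracted with the last index of the other. Hence, every monomial of $\hat{\cal C}$ contains two entries of $f$ with the same Lorentz index. No monomial of $\det f$ does, and again ${\cal C}_0 = 0$.

iii) For $p = q = 0$ we have $Y_{abc} = e^{-w}\tau_{abc}(x)$ and $N_{ab} = 0$ identically. Here ${\cal C}_0(x)$ is the quadratic form Eq.(\ref{eq:C2}) evaluated on $\tau_{abc}(x)$, and
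\begin{equation}\label{eq:Lambda}
T^{(\rm tors)}_{\mu\nu} = \Lambda_C M^2_{\rm Pl}\,g_{\mu\nu},\qquad \Lambda_C = \Big(w - \frac{1}{2}\Big)\,e^{-2w}\,{\cal C}_0(x).
\end{equation}

In the first two cases $T^{(\rm tors)}_{\mu\nu}$ vanishes identically. We have proved that {\it the torsion energy--momentum tensor is a non--zero multiple of the metric for an arbitrary vierbein if and only if $p = q = 0$, $w \neq 1/2$ and ${\cal C}_0 \neq 0$.}

This fixes the range of validity of \cite{Ivanov2016}. There the divergence
\begin{equation}
e\,{T^{(\rm tors)\mu}}_{\nu;\mu} = \partial_{\mu}\big(e\,{T^{(\rm tors)\mu}}_{\nu}\big) - \frac{1}{2}\,e\,T^{(\rm tors)\alpha\beta}\,\partial_{\nu}g_{\alpha\beta}
\end{equation}
is required to vanish for all gravitational fields. The coefficient of $\partial_{\mu}{e_{\rho}}^a$ then shows that $\partial(e\,{T^{(\rm tors)\mu}}_{\nu})/\partial{e_{\rho}}^a \propto \delta^{\mu}_{\nu}$. So the traceless part of $e\,{T^{(\rm tors)\mu}}_{\nu}$ is independent of the vierbein. Being self--adjoint with respect to every metric, it is zero. The classification applies, and a non--zero $\Lambda_C$ in Eq.(\ref{eq:Lambda}) is constant for all vierbein fields only if $w = 0$ and ${\cal C}_0 = {\rm const}$. Thus, the requirement of \cite{Ivanov2016} is met non--trivially by the type $(0,0,0)$ alone.

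\subsection{Bianchi identity and cosmological constant without a constraint on torsion}

The Bianchi identity demands conservation only on solutions of the field equations. We take $p = q = 0$, $w \neq 0, 1/2$, and let $\tau_{abc}(x)$ be any 24 smooth functions with ${\cal C}_0(x) \neq 0$ on a connected manifold. Eq.(\ref{eq:Einstein}) becomes
\begin{equation}\label{eq:GR}
G_{\mu\nu} + \Lambda_C\,g_{\mu\nu} = -\frac{1}{M^2_{\rm Pl}}\,T^{(m)}_{\mu\nu},
\end{equation}
and its divergence gives $\partial_{\mu}\Lambda_C = 0$. Every solution is therefore a solution of the Einstein gravity with a cosmological constant, whose sign is that of $(w - \frac{1}{2})\,{\cal C}_0$. By Eq.(\ref{eq:Lambda}) the constancy of $\Lambda_C$ is an equation for the determinant of the metric,
\begin{equation}\label{eq:nu}
\sqrt{-g} = \nu(x) \equiv \Big[\frac{(w - \frac{1}{2})\,{\cal C}_0(x)}{\Lambda_C}\Big]^{1/(2w)}.
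\end{equation}

Conversely, take any solution of Eq.(\ref{eq:GR}) and of the matter equations with a constant $\Lambda_C$ of this sign, given in coordinates $(y^0,\vec{x}\,)$. We introduce a new coordinate $x^0$ by
\begin{equation}\label{eq:time}
\int^{x^0}_0 ds\,\nu(s,\vec{x}\,) = \int^{y^0}_0 ds\,\sqrt{-g(s,\vec{x}\,)}.
\end{equation}
Both integrands are positive, so that this is a local diffeomorphism. In the new coordinates the volume density is $\sqrt{-g}\,\partial y^0/\partial x^0 = \nu$. Hence, Eq.(\ref{eq:nu}) holds, and the transformed fields solve all equations of the action Eq.(\ref{eq:action}).

The construction is global if the solution and the background are given on $\mathbb{R}\times\Sigma$ and $\int ds\,\nu$ diverges at both ends for every $\vec{x}$. Indeed, both sides of Eq.(\ref{eq:time}) are densities on $\Sigma$, and the equation then maps the whole spacetime diffeomorphically onto an open part of the background manifold.

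Thus, {\it for $p = q = 0$, $w \neq 0,1/2$ and any background with ${\cal C}_0(x) \neq 0$, the local solutions are, up to diffeomorphisms, exactly those of the Einstein gravity with a cosmological constant of fixed sign and arbitrary magnitude.} The scalar ${\cal C}$ is still constant on each solution, but this is now enforced by the metric and does not restrict $\tau_{abc}(x)$. If $\tau_{[abc]} = 0$, the axial vector vanishes for every vierbein. The statement then holds also with minimally coupled Dirac fermions, and 20 functions remain free.

A vacuum energy density $\rho_{\rm vac}$ in $S_m$ changes the observable constant to $\Lambda = \Lambda_C + \rho_{\rm vac}/M^2_{\rm Pl}$. For $w = 0$ every change of $\rho_{\rm vac}$ at fixed $\Lambda$ requires a new background. For $w \neq 0$ the same background admits a given $\Lambda$ for all $\rho_{\rm vac} > M^2_{\rm Pl}\Lambda$ if $(w - \frac{1}{2})\,{\cal C}_0 < 0$, and for all $\rho_{\rm vac} < M^2_{\rm Pl}\Lambda$ in the opposite case.

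The weight $w = 1/4$ is distinguished geometrically. It is the only one for which ${{\cal T}^{\alpha}}_{\mu\nu}$, like the Christoffel symbols, is unchanged by a constant rescaling of the vierbein.

\section{Torsion tensor as cosmological constant for an arbitrary geometry}
\label{sec:geometry}

We now restrict ourselves to genuine tensors, $w = 0$. Since a background breaks diffeomorphism invariance, the equation
\begin{equation}\label{eq:vac}
T^{(\rm tors)}_{\mu\nu} = \Lambda_C M^2_{\rm Pl}\,g_{\mu\nu},\qquad \Lambda_C = {\rm const} \neq 0,
\end{equation}
may fail for an arbitrary vierbein and still hold for every geometry in suitable coordinates. Section \ref{sec:vierbein} does not exclude this, and the answer depends on the type of the background.

\subsection{Torsion tensor with three spacetime indices}

Let $p, q = \pm 1$, and let $Z(\tau,\Lambda_C)$ be the set of Lorentzian matrices $g_{\mu\nu}$ which obey Eq.(\ref{eq:vac}) at a point. In Appendix A we prove that for all $\tau$
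\begin{equation}\label{eq:dim}
\dim Z(\tau,\Lambda_C) \le 5.
\end{equation}
Five functions and four coordinates cannot describe ten metric components. We make this count precise as follows.

The triples $(\tau,\Lambda_C,g)$ obeying Eq.(\ref{eq:vac}) form a semialgebraic set. We decompose it into finitely many analytic cylindrical cells \cite{Bochnak1998}, with $\tau$ and $\Lambda_C$ as the first coordinates. By Eq.(\ref{eq:dim}), on each cell $g$ is an analytic function of $\tau$, $\Lambda_C$ and at most five of its own components $u$. Extending these functions locally off the cells we get countably many smooth functions $\Phi_j$. The cells are locally closed. Hence, a smooth metric obeying Eq.(\ref{eq:vac}) on an open set has the form $\Phi_j(\tau(x),\Lambda_C,u(x))$ on a smaller open set, with five smooth functions $u(x)$.

Let $g(y)$ be isometric to such a metric through a map $x(y)$. A Taylor polynomial of order $r$ in four variables has $n_r = \binom{r+4}{4}$ coefficients. The Taylor polynomial of $g(y)$ of order $r$ at a point is a smooth function of $\Lambda_C$, of $5n_r$ Taylor coefficients of $u$ and of $4n_{r+1}$ Taylor coefficients of $x(y)$.

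Now take any metric $g^{(0)}(y)$ on a closed coordinate ball and set $g = g^{(0)} + \pi$, where $\pi_{\mu\nu}(y)$ are small polynomials of degree at most $r$. The $10n_r$ coefficients of $\pi$ are determined smoothly by a point $y$ and the Taylor polynomial of $g$ at $y$. So those $\pi$ for which Eq.(\ref{eq:vac}) can be fulfilled on some open set lie in countably many smooth images of spaces of dimension $5n_r + 4n_{r+1} + 5$. For $r = 16$ this dimension is $48170$, whereas $10n_r = 48450$. Such $\pi$ have measure zero.

Thus, {\it for any fixed torsion or contorsion tensor field with three spacetime indices, almost every small polynomial perturbation of degree 16 of any metric violates Eq.(\ref{eq:vac}) on every open set, in all coordinates and for all $\Lambda_C \neq 0$.}

\subsection{Constant torsion tensor with one Lorentz index}

Consider the torsion background ${\tau_a}^{\mu\nu}$ of type $(0,-1,0)$, given by the constant bivectors
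\begin{equation}\label{eq:tau}
\tau_0 + i\,\tau_3 = m\,(\partial_1 + i\,\partial_2)\wedge(\partial_0 + i\,\partial_3),\qquad \tau_1 = \tau_2 = 0,
\end{equation}
where $m \neq 0$ is real. These bivectors are invariant under the group $H = SL(2,\mathbb{C})$ acting linearly on $z_1 = x^0 + ix^3$ and $z_2 = x^1 + ix^2$. This subgroup of $SL(4,\mathbb{R})$ is not the Lorentz group, and it changes the metric. For every vierbein ${e_{\mu}}^a = \ell\,{h^a}_{\mu}(x)$, with a constant $\ell > 0$ and $h(x) \in H$, the independent non--zero Lorentz components of torsion are
\begin{equation}
{\cal T}_{001} = {\cal T}_{032} = {\cal T}_{302} = -{\cal T}_{331} = s,\qquad s = m\,\ell^2 .
\end{equation}
They have no axial--vector part, and ${\cal E}_a = (0,2s,0,0)$. Direct contraction gives
\begin{equation}\label{eq:contr}
{\cal T}_{cda}\,{{\cal T}^{cd}}_b = s^2\,{\rm diag}(0,2,-2,0),\qquad {\cal T}_{abc}\,{\cal E}^c = s^2\,{\rm diag}(-2,0,0,2).
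\end{equation}
From Eq.(\ref{eq:N}) we get $N_{ab} = -2s^2\eta_{ab}$, so that ${\cal C} = -4s^2$. Hence, Eq.(\ref{eq:vac}) holds with
\begin{equation}\label{eq:Lpos}
\Lambda_C = 4\,m^2\ell^4 > 0.
\end{equation}
The six additional equations hold as well. An antisymmetric $X_{ab}$ rotates the last two indices of ${\cal T}_{abc}$, which changes the scalar ${\cal C}$ in the same way as the opposite rotation of the first index. This change is a combination of $X^{ab}\,{\cal T}_{acd}{{\cal T}_b}^{cd}$ and $X^{ab}\,{\cal T}_{abc}{\cal E}^c$, and both vanish by symmetry.

It remains to show that any analytic metric can be brought locally into the set $Z_{\ell} = \{\ell^2\,h^{\rm T}\eta\,h,\ h \in H\}$. The Minkowski line element is ${\rm Re}\,dz^2_1 - |dz_2|^2$. Under $\delta z_1 = c_1z_1 + c_2z_2$, $\delta z_2 = c_3z_1 - c_1z_2$ with complex $c_j$ it changes by
\begin{equation}
2\,{\rm Re}\,\big(c_1\,dz^2_1 + c_2\,dz_1dz_2 - c_3\,dz_1d\bar{z}_2\big) + 2\,({\rm Re}\,c_1)\,|dz_2|^2 .
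\end{equation}
This vanishes only if all $c_j = 0$. So a neighbourhood of $h = 1$ is mapped onto a six--dimensional analytic manifold. It is defined near $\ell^2\eta$ by four independent analytic equations $\Psi(g) = 0$, whose linearization is
\begin{equation}\label{eq:tangent}
\delta g_{12} = 0,\qquad \delta g_{00} = \delta g_{11} = \delta g_{22} = -\delta g_{33}.
\end{equation}
For an analytic metric $\bar{g}_{\alpha\beta}(y)$ we have to solve the four first--order equations
\begin{equation}\label{eq:PDE}
\Psi\big(\bar{g}_{\alpha\beta}(y)\,\partial_{\mu}y^{\alpha}\,\partial_{\nu}y^{\beta}\big) = 0
\end{equation}
for four functions $y^{\alpha}(x)$. We choose an affine map $y(x)$ for which the transformed metric at $x = 0$ equals $\ell^2\eta_{\mu\nu}$. We use it as Cauchy data on the plane $k_{\mu}x^{\mu} = 0$, with $k_{\mu} = (1,1,0,1)$.

A change of the transversal derivative of $y$ at $x = 0$ gives $\delta g_{\mu\nu} = k_{\mu}\xi_{\nu} + k_{\nu}\xi_{\mu}$, where $\xi$ is an invertible linear function of this change. Since $\delta g_{22} = 0$, Eq.(\ref{eq:tangent}) forces $\xi_0 = \xi_1 = \xi_3 = 0$, and $\delta g_{12} = 0$ gives $\xi_2 = 0$. By the implicit function theorem Eq.(\ref{eq:PDE}) can therefore be solved analytically for the transversal derivatives. The Cauchy--Kovalevskaya theorem provides a solution near $x = 0$. It has the same Jacobian at $x = 0$ as the affine map, and so it is a local diffeomorphism.

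Thus, {\it every analytic solution of the Einstein equations with spinless matter and any $\Lambda_C > 0$ is locally isometric to a solution of the Einstein--Cartan gravity with the one constant torsion tensor Eq.(\ref{eq:tau}).} The value of $\Lambda_C$ is set by the integration constant $\ell$ and is not fixed by $m$.

\section{Torsion tensor as dark energy in a given spacetime}
\label{sec:dark}

Finally we let the background depend on the spacetime under consideration. We take the tensor ${{\cal T}^{\alpha}}_{\mu\nu} = {\Gamma^{\alpha}}_{\mu\nu} - {\Gamma^{\alpha}}_{\nu\mu}$ of type $(-1,1,0)$. Eqs.(\ref{eq:C1}) and (\ref{eq:Einstein}) give
\begin{equation}\label{eq:Ngeom}
T^{(\rm tors)}_{ab} - \frac{1}{2}\,\eta_{ab}\,{T^{(\rm tors)c}}_c = -M^2_{\rm Pl}N_{ab},\qquad
N_{ab} = -\frac{1}{4}\,{\cal T}_{acd}{{\cal T}_b}^{cd} + \frac{1}{2}\,{\cal T}_{cda}\big({{\cal T}^{cd}}_b + {{\cal T}^{dc}}_b\big) - {\cal E}_a{\cal E}_b .
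\end{equation}
Suppose first that ${\cal M}_{abc} = 0$, i.e. ${\cal T}_{abc} = \frac{1}{3}(\eta_{ab}{\cal E}_c - \eta_{ac}{\cal E}_b) + \frac{1}{3}\,\varepsilon_{abcd}\,{\cal B}^d$. Then
\begin{equation}
-N_{ab} = \frac{2}{3}\,{\cal E}_a{\cal E}_b + \frac{1}{18}\,\big({\cal B}_a{\cal B}_b - \eta_{ab}\,{\cal B}_c{\cal B}^c\big),
\end{equation}
and $-N_{00} = \frac{2}{3}\,{\cal E}^2_0 + \frac{1}{18}\,\vec{\cal B}^{\,2} \ge 0$ in every Lorentz frame. This is the strong energy condition. So {\it a background ${{\cal T}^{\alpha}}_{\mu\nu}$ without a tensor part cannot accelerate the expansion of the Universe.} This covers all isotropic backgrounds, for which ${\cal M}_{abc} = 0$ \cite{Tsamparlis1979}.

With the tensor part there is no restriction at all. In Appendix B we construct a torsion with ${\cal B}_a = 0$ at which $N_{ab} = 0$, and at which the derivative of $N_{ab}$ along torsions with ${\cal B}_a = 0$ has the full rank ten. By the inverse function theorem there are $\epsilon > 0$ and an analytic map $\sigma$, with values in torsions with ${\cal B}_a = 0$, such that $N[\sigma(n)] = n$ for all symmetric matrices with $|n| < \epsilon$. Here $|n|$ is the Euclidean norm of the entries.

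Let the spacetime have a global vierbein, as every orientable globally hyperbolic four--dimensional spacetime does. For any smooth symmetric tensor field $\Theta_{ab}$ we set
\begin{equation}\label{eq:section}
n_{ab} = -\frac{1}{M^2_{\rm Pl}}\Big(\Theta_{ab} - \frac{1}{2}\,\eta_{ab}\,{\Theta^c}_c\Big),\qquad L = \frac{(1 + |n|^2)^{1/4}}{\sqrt{\epsilon}},\qquad {\cal T} = L\,\sigma\Big(\frac{n}{L^2}\Big).
\end{equation}
This torsion is smooth everywhere, because $|n|/L^2 < \epsilon$. Since $N$ is quadratic in torsion, $N[{\cal T}] = n$ and $T^{(\rm tors)}_{ab} = \Theta_{ab}$.

Thus, {\it in a spacetime with a global vierbein every smooth symmetric tensor field is the energy--momentum tensor of a smooth background ${{\cal T}^{\alpha}}_{\mu\nu}$ with ${\cal B}_{\mu} = 0$.} In any such solution of the Einstein equations with spinless matter and a separately conserved dark component, torsion can replace this component. This includes Friedmann universes with any dark energy equation of state, also one crossing the phantom divide. In particular, conservation on a solution does not force $T^{(\rm tors)}_{\mu\nu} \propto g_{\mu\nu}$. For a cosmological constant of either sign we give such a torsion in closed form in Eq.(\ref{eq:explicit}).

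\section{Conclusive discussion}
\label{sec:conclusion}

We have separated three meanings of the statement that background torsion is a cosmological constant. For an arbitrary vierbein it holds only for backgrounds with three Lorentz indices. Among them, the case treated in \cite{Ivanov2016} is the only one in which the background has to be tuned to $\Lambda_C$. For an arbitrary geometry the statement fails for all tensors with three spacetime indices, but holds locally, for analytic metrics, for the constant tensor Eq.(\ref{eq:tau}). For a given geometry torsion can supply any energy--momentum tensor. Agreement with a measured expansion history is therefore not a test of background torsion, unless the background is specified independently. All three constructions are compatible with ${\cal B}_{\mu} = 0$, and then the bounds on the minimal torsion--fermion coupling \cite{Kostelecky2008} do not restrict them.

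Several ingredients are known. An action depending on the determinant of the metric yields a cosmological constant of integration \cite{Anderson1971,Buchmuller1988,Henneaux1989,Alvarez2006}. The new statement of section \ref{sec:vierbein} is that the Einstein--Cartan term ${\cal C}$ is such a potential for one family of backgrounds and for no other. In the unimodular Einstein--Cartan theory of Bonder and Corral \cite{Bonder2018}, by comparison, unimodularity is imposed separately and torsion is determined by spin. That additional vierbein modes may resolve the conflict with the Bianchi identity was pointed out by Bluhm \cite{Bluhm2015,Bluhm2026}. Eqs.(\ref{eq:time}) and (\ref{eq:PDE}) realize this for torsion without restricting the curvature. The idea of reading a non--linear condition on a field as a gauge condition goes back to Nambu \cite{Nambu1968} (see \cite{Kostelecky2009} for gravity). The tensor $N_{ab}$ in Eq.(\ref{eq:Ngeom}) is akin to the moment map used for homogeneous Einstein metrics \cite{Lauret2003,Conti2019}, although torsion obeys no Jacobi identity. Our results do not conflict with the no--go result of \cite{Izaurieta2026}, which concerns an isotropic mode diluting like a spin fluid.

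We do not predict the observed value of the cosmological constant. In sections \ref{sec:vierbein}B and \ref{sec:geometry}B its smallness is a property of the solution instead of a tuning of the background. As in unimodular gravity, this does not settle its radiative stability \cite{Weinberg1989,Padilla2015}. The tensor backgrounds of sections \ref{sec:geometry}B and \ref{sec:dark} may admit further solutions, and we have not analysed the stability of those constructed here. We also leave open whether analyticity can be dropped in section \ref{sec:geometry}B, and whether the types $(\pm 1,0,0)$, excluded for an arbitrary vierbein, can work in adapted coordinates.

\section{Appendix A: Metrics for which a torsion tensor with spacetime indices acts as cosmological constant}
\renewcommand{\theequation}{A-\arabic{equation}}
\setcounter{equation}{0}

Here we prove Eq.(\ref{eq:dim}). By Eq.(\ref{eq:trace}), $Z$ consists of the metrics for which $N_{\mu\nu} \propto g_{\mu\nu}$ and ${\cal C}$ has a prescribed non--zero value. Exchanging $g_{\mu\nu}$ with $g^{\mu\nu}$, and upper with lower indices, preserves these conditions and maps $(p,q)$ to $(-p,-q)$. So we may set $q = 1$. Below $\kappa$ denotes symmetric matrices which depend only on $\tau$.

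For $p = 1$ let $\Delta^{\alpha\beta\gamma,\lambda\mu\nu}$ be the $3\times 3$ minor of the inverse metric with rows $\alpha,\beta,\gamma$ and columns $\lambda,\mu,\nu$. Expanding it we get
\begin{equation}
\Delta^{\alpha\beta\gamma,\lambda\mu\nu}\,Y_{\alpha\lambda\mu}Y_{\nu\beta\gamma} = 2\,Y_{abc}Y^{abc} - 4\,{\cal E}_c{\cal E}^c,\qquad
\Delta^{\alpha\beta\gamma,\lambda\mu\nu}\,Y_{\alpha\beta\gamma}Y_{\lambda\mu\nu} = 6\,Y_{[abc]}Y^{[abc]}.
\end{equation}
The non--zero minors equal $\pm g_{\rho\sigma}/\det g$, so that Eq.(\ref{eq:C2}) takes the form ${\cal C} = \kappa^{\mu\nu}g_{\mu\nu}/\det g$. The condition $N_{\mu\nu} \propto g_{\mu\nu}$ means $\kappa^{\mu\nu} \propto g^{\mu\nu}$, and the value of ${\cal C}$ fixes the factor. Hence, $Z$ is finite. For $p = -1$ and fixed contorsion Eq.(\ref{eq:C1}) gives ${\cal C} = \kappa_{\mu\nu}g^{\mu\nu}$, with the same conclusion.

The remaining case is fixed ${{\cal T}^{\alpha}}_{\mu\nu}$. We first show that $\dim Z \ge 6$ is possible only for torsion of a special form, and then exclude this form.

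Let $t^{\alpha\lambda\rho} = \frac{1}{2}\,\varepsilon^{\lambda\rho\mu\nu}\,{{\cal T}^{\alpha}}_{\mu\nu}$, with the numerical Levi--Civita symbol. By Jacobi's identity for complementary minors, $P = {\cal C}\det g$ is the homogeneous cubic polynomial
\begin{equation}\label{eq:P}
P(g) = -\frac{1}{4}\,t^{\alpha\lambda\rho}\,t^{\beta\mu\nu}\,g_{\alpha\beta}\,g_{\lambda\mu}\,g_{\rho\nu} + \kappa_{\mu\nu}\,({\rm adj}\,g)^{\mu\nu},
\end{equation}
where ${\rm adj}\,g = g^{-1}\det g$. On $Z$ we have $\partial{\cal C}/\partial g_{\mu\nu} = \Lambda_C\,g^{\mu\nu}$ and ${\cal C} = -4\Lambda_C$. If $\dim Z \ge 6$, the complex non--degenerate solutions of these equations have an irreducible component $Z_0$ of dimension at least six. Along $Z_0$ we have $0 = d{\cal C} = \Lambda_C\,d\ln\det g$, so that $\det g$ equals a constant $D$. With $P' = \partial P/\partial g$ we obtain on $Z_0$
\begin{equation}
3\Lambda_C\,{\rm adj}\,g + P'(g) = 0,\qquad g\,P'(g) + 3\Lambda_C D\,{\bf 1} = 0 .
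\end{equation}
The points at infinity of the projective closure of $Z_0$ form a cone $Z_{\infty} \subset \mathbb{C}^{10}$ of the same dimension as $Z_0$. The terms of highest degree of these equations vanish on it:
\begin{equation}\label{eq:inf}
{\rm adj}\,g = 0,\qquad g\,P'(g) = 0 .
\end{equation}
Thus, $g \in Z_{\infty}$ has rank at most two and can be written as $g_{\mu\nu} = \xi_{\mu}\zeta_{\nu} + \zeta_{\mu}\xi_{\nu}$. Eq.(\ref{eq:P}) gives
\begin{equation}
Q(\xi,\zeta) \equiv P(g) = -\varphi(\xi,\zeta)\,\varphi(\zeta,\xi),\qquad \varphi(\xi,\zeta) = t^{\alpha\lambda\rho}\,\xi_{\alpha}\xi_{\lambda}\zeta_{\rho}.
\end{equation}
For independent $\xi$ and $\zeta$ the second of Eqs.(\ref{eq:inf}) means $P'\xi = P'\zeta = 0$, i.e. the gradient of $Q$ vanishes. Symmetric matrices of rank at most one form a set of dimension four, and $g$ is unchanged by $(\xi,\zeta) \to (s\xi,\zeta/s)$. So the gradient of $Q$, and by homogeneity $Q$ itself, vanish on a set of dimension at least seven in $\mathbb{C}^8$. Consequently, $Q$ is zero or has a repeated irreducible factor.

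The polynomial $\varphi$ is quadratic in $\xi$, linear in $\zeta$ and vanishes for $\xi = \zeta$. If it is irreducible, $Q$ is a product of two different irreducible factors, which we have just excluded. Otherwise $\varphi$ is zero, or it has a proper factor vanishing for $\xi = \zeta$, which must be an antisymmetric bilinear form $\omega$. In both cases $\varphi = u^{\alpha}\xi_{\alpha}\,\omega(\xi,\zeta)$, where $u$ and $\omega$ may be chosen real because $\varphi$ is real. Then $t^{\alpha\lambda\rho} - u^{\alpha}\omega^{\lambda\rho}$ is totally antisymmetric. In terms of torsion,
\begin{equation}\label{eq:special}
{{\cal T}^{\alpha}}_{\mu\nu} = u^{\alpha}F_{\mu\nu} + \delta^{\alpha}_{\mu}\,v_{\nu} - \delta^{\alpha}_{\nu}\,v_{\mu}
\end{equation}
with a two--form $F$ and a covector $v$.

For this torsion we return to real Lorentzian metrics. With $f_{\nu} = u^{\mu}F_{\mu\nu}$, $u^2 = u_{\mu}u^{\mu}$ and $F^2 = F_{\mu\nu}F^{\mu\nu}$, Eq.(\ref{eq:C1}) gives
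\begin{equation}
{\cal C} = -\frac{1}{4}\,u^2F^2 + \kappa_{\mu\nu}\,g^{\mu\nu},\qquad \kappa_{\mu\nu} = \frac{1}{2}\,(f + 2v)_{(\mu}\,(f + 6v)_{\nu)},
\end{equation}
and the equation of $Z$ becomes
\begin{equation}\label{eq:W}
W_{\mu\nu} \equiv \frac{1}{2}\,u^2\,F_{\mu\alpha}{F_{\nu}}^{\alpha} - \Lambda_C\,g_{\mu\nu} = \kappa_{\mu\nu} + \frac{1}{4}\,F^2\,u_{\mu}u_{\nu}.
\end{equation}
The right--hand side has rank at most three. If $u^2 = 0$, or if $F$ is zero or a null field, then ${W^{\mu}}_{\nu}$ is $-\Lambda_C\delta^{\mu}_{\nu}$ plus a nilpotent matrix and has rank four. So $u^2 \neq 0$ and $F$ is non--null.

By the canonical form of a non--null field, the tangent space is the sum of two planes $\Pi$ and $\Pi'$, orthogonal with respect to both $g$ and $F$. On them $F_{\mu\alpha}{F_{\nu}}^{\alpha}$ equals $b\,g_{\mu\nu}$ and $b'g_{\mu\nu}$, with $b \neq b'$ and $F^2 = 2(b + b')$. Being degenerate, $W$ vanishes on one plane, say $\Pi$. Then $\Lambda_C = \frac{1}{2}u^2b$, so that $b \neq 0$ and $F$ is non--degenerate on $\Pi$. On $\Pi'$ we have $W = \frac{1}{2}u^2(b' - b)\,g$, and $W$ has rank two.

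Suppose that $\kappa$ has rank at most one, $\kappa_{\mu\nu} = \pm\chi_{\mu}\chi_{\nu}$. Then $\chi_{\mu}$ and $u_{\mu}$ are independent and annihilate $\Pi$, so that $u^{\mu} \in \Pi'$. We contract Eq.(\ref{eq:W}) with $u^{\nu}$ and compare the coefficients of $u_{\mu}$. This gives $b' - b = b + b'$, in contradiction with $b \neq 0$.

So $\kappa$ has rank two. The last term of Eq.(\ref{eq:W}) must then lie in the image of $\kappa$, since otherwise $W$ would have rank three. Hence, $\Pi$ is the kernel of $\kappa$, and $\Pi'$ is its orthogonal complement with respect to $F$. Neither plane depends on the metric. Thus, $Z$ lies in the six--dimensional space of matrices which are block diagonal with respect to these two planes. Since ${\cal C}$ is homogeneous of degree $-1$ in $g_{\mu\nu}$, the equation ${\cal C} = -4\Lambda_C$ removes one more dimension. This proves $\dim Z \le 5$.

\section{Appendix B: Torsion energy--momentum tensor in a null frame}
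\renewcommand{\theequation}{B-\arabic{equation}}
\setcounter{equation}{0}

For the type $(-1,1,0)$ and ${\cal B}_a = 0$, Eq.(\ref{eq:N}) reads
\begin{equation}\label{eq:NB}
N_{ab} = {\cal T}_{cda}\,{{\cal T}^{cd}}_b - \frac{1}{2}\,{\cal T}_{acd}\,{{\cal T}_b}^{cd} - {\cal E}_a{\cal E}_b .
\end{equation}
We use a null frame with $\eta_{+-} = -1$ and $\eta_{ij} = -\delta_{ij}$, $i,j = 1,2$. We consider torsion with the independent non--zero components
\begin{eqnarray}
&&{\cal T}_{++-} = r,\quad {\cal T}_{+12} = t,\quad {\cal T}_{++i} = \kappa_i,\quad {\cal T}_{+-i} = \alpha_i,\quad {\cal T}_{i+j} = S_{ij},\nonumber\\
&&{\cal T}_{--+} = r',\quad {\cal T}_{-12} = t',\quad {\cal T}_{--i} = \lambda_i,\quad {\cal T}_{-+i} = \beta_i,\quad {\cal T}_{i-j} = S'_{ij},\quad {\cal T}_{i+-} = \beta_i - \alpha_i,
\end{eqnarray}
where $t = S_{12} - S_{21}$ and $t' = S'_{12} - S'_{21}$. All cyclic sums vanish, so that ${\cal B}_a = 0$. The vector part is ${\cal E}_+ = r + {\rm tr}\,S$, ${\cal E}_- = r' + {\rm tr}\,S'$ and ${\cal E}_i = -\alpha_i - \beta_i$. Substitution into Eq.(\ref{eq:NB}) gives
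\begin{eqnarray}\label{eq:table}
N_{++} &=& 2\,\bm{\kappa}\cdot(\bm{\beta} - \bm{\alpha}) - 2\det S - 2\,r\,{\rm tr}\,S,\nonumber\\
N_{--} &=& 2\,\bm{\lambda}\cdot(\bm{\alpha} - \bm{\beta}) - 2\det S' - 2\,r'\,{\rm tr}\,S',\nonumber\\
N_{+-} &=& -|\bm{\beta} - \bm{\alpha}|^2 + {\rm tr}(SS') - {\rm tr}\,S\,{\rm tr}\,S' - r\,{\rm tr}\,S' - r'\,{\rm tr}\,S,\nonumber\\
N_{+i} &=& \big[(r' - S'^{\rm T})\,\bm{\kappa} + (S^{\rm T} - S + {\rm tr}\,S)\,\bm{\alpha} + (S - 2S^{\rm T} + r + {\rm tr}\,S)\,\bm{\beta}\big]_i,\nonumber\\
N_{-i} &=& \big[(r - S^{\rm T})\,\bm{\lambda} + (S'^{\rm T} - S' + {\rm tr}\,S')\,\bm{\beta} + (S' - 2S'^{\rm T} + r' + {\rm tr}\,S')\,\bm{\alpha}\big]_i,\nonumber\\
N_{ij} &=& \kappa_i\lambda_j + \lambda_i\kappa_j - \alpha_i\beta_j - \beta_i\alpha_j + 2\,t\,t'\,\delta_{ij} + \big([S^{\rm T},S'] + [S'^{\rm T},S]\big)_{ij}.
\end{eqnarray}
Here products are Euclidean, and scalars added to matrices multiply the unit matrix.

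At the point $S_{21} = S_{22} = \lambda_1 = 1$, with all other independent parameters zero (so that $t = -1$), all components of $N_{ab}$ vanish. We vary the ten parameters $r$, $S_{11}$, $S_{12}$, $r'$, $\kappa_1$, $\kappa_2$, $S'_{12}$, $\alpha_1$, $\alpha_2$, $\beta_2$ and get
\begin{eqnarray}
&&\delta N_{-2} = -\delta S_{12},\quad \delta N_{-1} = \delta r - \delta S_{11},\quad \delta N_{++} = -2\,(\delta r + \delta S_{11} - \delta S_{12}),\nonumber\\
&&\delta N_{22} = -2\,\delta S'_{12},\quad \delta N_{12} = \delta\kappa_2 - \delta S'_{12},\quad \delta N_{11} = 2\,(\delta\kappa_1 - \delta S'_{12}),\quad \delta N_{+-} = \delta S'_{12} - \delta r',\nonumber\\
&&\delta N_{--} = 2\,\delta\alpha_1,\quad \delta N_{+2} = \delta\alpha_2 - \delta\alpha_1,\quad \delta N_{+1} = \delta\alpha_1 + \delta\alpha_2 - 2\,\delta\beta_2 .
\end{eqnarray}
Each line is an invertible linear system for its own parameters. Hence, the derivative has rank ten, as used in section \ref{sec:dark}.

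For a solution in closed form we set $\bm{\alpha} = \bm{\beta} = \bm{\kappa} = \bm{\lambda} = 0$ and
\begin{equation}\label{eq:explicit}
S_{ij} = \frac{t}{2}\Big[(\sqrt{3} + \sqrt{2})\,\delta_{ij} + \varepsilon_{ij}\Big],\quad
S'_{ij} = \frac{t'}{2}\Big[(\sqrt{3} - \sqrt{2})\,\delta_{ij} + \varepsilon_{ij}\Big],\quad
r = -\frac{\sqrt{3}}{2}\,t,\quad r' = -\frac{\sqrt{3}}{2}\,t',
\end{equation}
with $\varepsilon_{12} = 1$. Eq.(\ref{eq:table}) gives $N_{++} = N_{--} = N_{\pm i} = 0$, $N_{+-} = 2tt'$ and $N_{ij} = 2tt'\delta_{ij}$. So $N_{ab} = -2tt'\eta_{ab}$. For constant $t$ and $t'$, Eq.(\ref{eq:Ngeom}) shows that this torsion produces the cosmological constant $\Lambda_C = -2\,t\,t'$, which can have either sign.

\end{document}
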